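\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\e}{\mathbf e}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\rS}{\mathrm S}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Exhaustive search is optimal for the\\ geometric measure of entanglement}
\author{Claude}
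\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor in the exponent, the time needed to compute the geometric measure of entanglement of a $d$-qubit state from its $N=2^d$ amplitudes. Under the exponential time hypothesis, inverse polynomial precision costs $N^{\Theta(\log\log N)}$. Under the gap version of this hypothesis, an error of $\Delta$ bits costs $(d/\Delta)^{\Theta(d)}$. Thus no polynomial-time algorithm has error $o(d)$, although the measure always lies between $0$ and $d$. We prove corresponding sharp bounds for qudits. For symmetric tensors of order $n^\alpha$ in $n$ variables, the first hypothesis implies that the measure is polynomial-time computable exactly when $\alpha>1$.
\end{abstract}

\section{Introduction}

The entanglement of a bipartite pure state can be read from the singular values of a matrix. For $d$ parties the role of the largest singular value is played by the spectral norm $\|\cT\|_\sigma$ of a tensor $\cT\in\otimes^d\C^n$, which is its largest overlap with a product state. If $\cT$ has norm one, then $\eta(\cT)=-\log_2\|\cT\|_\sigma^2$ is its geometric measure of entanglement. For qubits, that is for $n=2$, this number lies in $[0,d]$, and for most states it is close to $d$ \cite{GFE09}.

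Friedland and Wang \cite{FW16} computed $\eta$ for symmetric $d$-qubits in polynomial time, and pointed to the difficulty of general $d$-qubits. Their result was later extended to symmetric tensors with any fixed $n$ \cite{FW20,Fri25}. The natural next question is whether symmetry is needed. Given the $N=2^d$ amplitudes of a $d$-qubit state, can one compute its entanglement in time polynomial in $N$? Convergent hierarchies of bounds are available \cite{WRG26}, and a search over a net of product states takes time $N^{O(\log\log N)}$.

The known lower bounds do not answer this question. The spectral norm is NP-hard when $d\ge3$ is fixed and $n$ grows \cite{HL13}. For tensors of fixed order, the exponential time hypothesis (ETH) also gives quasipolynomial lower bounds for approximation within a constant factor \cite{HM13,BBH12}. Hardness results for the closest product state of qubits, such as those in \cite{BBK24}, measure time against $d$ rather than $2^d$. Moreover, the search over a net shows that our problem is not NP-hard unless NP has quasipolynomial algorithms. We know of no earlier superpolynomial lower bound for it.

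Our main purpose is to show that the answer is negative under standard hypotheses, and that exhaustive search is optimal for coarse as well as for fine precision. For qubits we obtain the following running times. The last column gives the hypothesis used for the lower bound, and $C$ is an absolute constant.
\[
\begin{array}{l|l|l}
\text{additive error in }\eta&\text{time}&\text{hypothesis}\\ \hline
N^{-C}&N^{\Theta(\log\log N)}&\text{ETH}\\
d^{1-\beta},\ \ 0<\beta\le1\text{ fixed}&N^{\Theta(\log\log N)}&\text{Gap-ETH}\\
d/R,\ \ R\text{ a large constant}&N^{\Theta(\log R)}&\text{Gap-ETH}
\end{array}
\]
In particular, the spectral norm of a $2\times\cdots\times2$ tensor can be approximated in polynomial time within $N^\varepsilon$ for each fixed $\varepsilon>0$, and under Gap-ETH not within $N^{o(1)}$. For general $n$ the first line becomes $d^{\Theta(nd)}$. The other two become $R^{\Theta(nd)}$ for error $d/R$, provided that $R$ exceeds a fixed power of $n$.

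To prove such bounds one has to store an unbounded number of Boolean variables per qubit. For high precision we store them in a permutation of points on a circle. Permutations are a familiar source of bounds of the form $2^{\Omega(d\log d)}$ in parameterized complexity \cite{LMS18}. The functionals which read our permutation have exponentially large spectral norm, so the resulting gap is exponentially small. For coarse precision we use Gaussian functionals instead. They have small spectral norm, and yet they read $\Omega(B\log B)$ bits, with a little noise, from a product state of $B$ qubits. This step is in the spirit of Milman's proof of Dvoretzky's theorem, see \cite{AS17}. A sum over matchings then tests many clauses at once with only twelve copies of each qubit.

The paper is organized as follows. In \S\ref{sec:norm} we fix the notation, state the two hypotheses and recall the upper bounds. In \S\ref{sec:formula} we attach a tensor to a Boolean formula and estimate its spectral norm. In \S\ref{sec:exact} we treat high precision, and deduce lower bounds for the nuclear norm and for separability. Our main result, on approximation, is Theorem \ref{thm:main} in \S\ref{sec:approx}. In \S\ref{sec:sym} we find how far polynomial-time computability extends for symmetric tensors. In \S\ref{sec:open} we state what remains open.

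\section{Spectral norm, entanglement and exhaustive search}\label{sec:norm}

Let $\F\in\{\R,\C\}$, $n,d\ge2$ and $[d]=\{1,\dots,d\}$. For two vectors, or two tensors of the same format, a dot denotes the sum of the products of corresponding entries, without conjugation. The Hilbert--Schmidt norm is $\|\cdot\|$. We identify $\cT\in\otimes^d\F^n$ with the multilinear form $\cT\cdot(\z_1\otimes\cdots\otimes\z_d)$. A product state is a tensor product of unit vectors. For $\cT\ne0$ put
\[
\|\cT\|_{\sigma,\F}=\max_{\z_j\in\F^n,\ \|\z_j\|=1}|\cT\cdot(\z_1\otimes\cdots\otimes\z_d)|,
\qquad
\eta_\F(\cT)=-\log_2\frac{\|\cT\|_{\sigma,\F}^2}{\|\cT\|^2}.
\]
We drop the subscript $\F$ when $\F=\C$. Clearly $0\le\eta_\F(\cT)\le d\log_2n$. The space $\rS^d\F^n$ of symmetric tensors has dimension $\binom{n+d-1}{d}$. By Banach's theorem \cite{Ban38},
\begin{equation}\label{banach}
\|\cS\|_{\sigma,\F}=\max\{|\cS\cdot\z^{\otimes d}|:\ \z\in\F^n,\ \|\z\|=1\},\qquad\cS\in\rS^d\F^n.
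\end{equation}

An input tensor is given by the list of its $N$ entries, where $N=n^d$, or $N=\binom{n+d-1}d$ in the symmetric case. Their real and imaginary parts are integers of at most $\tau$ bits. Rational tensors are scaled to this form. An algorithm has \emph{error} $\Delta$ if its output is within $\Delta$ of $\eta_\F(\cT)$. A randomized algorithm has to achieve this with probability at least $2/3$. Since $\|\cT\|$ is known, such an output determines $\ln\|\cT\|_{\sigma,\F}$ within $\Delta/2$. The words ``in time $T$'' allow a factor polynomial in $\tau$. All our statements on complexity hold for both fields.

The following upper bounds are standard. See \cite{HHJL23} for more refined uses of nets.

\begin{lemma}\label{lem:upper}
Let $R\ge2$ and $\omega\ge1$ be integers.
\begin{enumerate}
\item On $\otimes^d\F^n$, error $d/R$ can be achieved in time $R^{O(nd)}$.
\item Error $2^{-\omega}$ can be achieved in time $d^{O(nd)}\omega^{O(1)}$ on $\otimes^d\F^n$, and in time $d^{O(n)}\omega^{O(1)}$ on $\rS^d\F^n$.
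\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1}. Let $\rho=1/(8R)$. Consider the points of the unit ball of $\F^n$ whose real coordinates are multiples of $1/\lceil\sqrt{2n}/\rho\rceil$. By comparison of volumes there are $R^{O(n)}$ of them, and each unit vector is within $\rho$ of one of them. Hence any linear functional attains on this set at least $1-\rho$ times its norm. Apply this to one argument of $\cT$ after another. The maximum of $|\cT|$ over $d$-tuples of these points is then between $(1-\rho)^d\|\cT\|_{\sigma,\F}$ and $\|\cT\|_{\sigma,\F}$. Finally, $-2d\log_2(1-\rho)\le d/(2R)$.

\emph{2}. The solvability of $m$ polynomial equations and inequalities of degree at most $D$ in $k$ real variables can be decided in time $(mD)^{O(k)}$, times a polynomial in the bit length \cite{Ren92}. Apply this to the conditions $\|\z_j\|^2=1$ and $|\cT\cdot(\otimes_j\z_j)|^2\ge\lambda\|\cT\|^2$, and use bisection on $\lambda\in[n^{-d},1]$. In the symmetric case use \eqref{banach}, which involves at most $2n$ real variables.
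\end{proof}

A \emph{formula} is a conjunction of $\mu\ge1$ clauses in $\nu$ Boolean variables. Each clause is a disjunction of one, two or three literals on distinct variables. We use the following hypotheses.

\medskip\noindent
\textbf{ETH} \cite{IP01}. There is $s_0>0$ such that no deterministic algorithm decides the satisfiability of formulas in time $O(2^{s_0\nu})$.

\medskip\noindent
\textbf{Gap-ETH} \cite{Din16,MR17}. There are $s_0>0$, a rational $\gamma\in(0,1)$ and an integer $K$ with the following property. Consider formulas in which every variable occurs in at least one and at most $K$ clauses. No randomized algorithm running in time $O(2^{s_0\nu})$ distinguishes, with success probability $2/3$, the satisfiable formulas from those in which every assignment violates at least $\gamma\mu$ clauses.

\medskip
Gap-ETH is often stated for formulas with $O(\nu)$ clauses. The reduction of linear size in \cite{PY91} gives the form above. In order to treat all growth rates of the parameters together, we make one more definition.

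\begin{defn}
A set of triples of integers $(n,d,R)$, all at least $2$, is a \emph{regular family} if for every large $W$ one can find, in time polynomial in $W$, a triple in the set with
\[
W\le nd\ln R\le8W.
\]
A set of pairs $(n,d)$ is regular if the triples $(n,d,d)$ form a regular family.
\end{defn}

For example, the triples $(2,d,R)$ with $d$ large form a regular family if $R$ is constant, or if $R=\lfloor d^\beta\rfloor$ for a rational $\beta\in(0,1]$. So do the pairs $(n,d)$ with $d$ fixed and $n$ arbitrary.

\section{The tensor of a Boolean formula}\label{sec:formula}

Let $n\ge2$, and let $B,t,Q,L$ be positive integers. Denote by $\Pi$ the set of real product states in $\otimes^B\R^n$.

\begin{defn}
An \emph{encoding} of a formula assigns to each variable $i$ a \emph{block} $b(i)\in[t]$ and a tensor $\cG_i\in\otimes^B\Q^n$ with $\|\cG_i\|_\sigma\le L$. For a clause $e$, let $J(e)$ be the set of the blocks of its variables. We require that each block lies in $J(e)$ for at most $Q$ clauses $e$.
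\end{defn}

Fix an encoding. For $\cX=(\cX_1,\dots,\cX_t)\in\Pi^t$ put $y_i=(\cG_i\cdot\cX_{b(i)})^2$. Attach the number $\ell=1-y_i$ to the variable $i$ as a literal, and the number $\ell=y_i$ to its negation. Let $h_e(\cX)$ be the product of $\ell^2$ over the literals of $e$, and define
\[
h_*=\min_{\cX\in\Pi^t}\sum_eh_e(\cX).
\]
If the numbers $\cG_i\cdot\cX_{b(i)}$ are the bits of a satisfying assignment, then all $h_e(\cX)$ vanish. In the other direction, nothing is needed from the tensors $\cG_i$.

\begin{lemma}\label{lem:sound}
If every assignment violates at least $v$ clauses, then $h_*\ge v/64$.
\end{lemma}

\begin{proof}
Given $\cX$, declare $i$ true when $y_i\ge1/2$. Each false literal has $\ell\ge1/2$. Hence each violated clause has $h_e\ge2^{-6}$.
\end{proof}

The function $h_e$ has degree at most $12$. We shall use twelve copies of each qudit, together with a form which forces the copies to be equal and real. Its role is similar to that of the swap tests in \cite{HM13}. For $\z_1,\dots,\z_{12}\in\C^n$, let $u(\z_1,\dots,\z_{12})$ be the average of $\prod_{\{r,s\}\in P}\z_r\cdot\z_s$ over all partitions $P$ of $[12]$ into pairs.

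\begin{lemma}\label{lem:u}
Let $\z_1,\dots,\z_{12}\in\C^n$ be unit vectors.
\begin{enumerate}
\item $|u(\z_1,\dots,\z_{12})|\le1$, and $u(\x,\dots,\x)=1$ for each real unit vector $\x$.
\item If $|u(\z_1,\dots,\z_{12})|\ge1-\kappa$, then there are a real unit vector $\x$ and scalars $\zeta_r$ of modulus one such that $\|\zeta_r\z_r-\x\|\le19\sqrt\kappa$ for $r\in[12]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1} is clear.

\emph{2}. A given pair lies in one eleventh of the partitions. Hence $|\z_r\cdot\z_s|\ge1-11\kappa$ for $r\ne s$. On unit vectors consider the pseudometric
\[
\dist(\z,\z')=\min_{|\zeta|=1}\|\zeta\z-\z'\|=\sqrt{2-2|\z\cdot\overline{\z'}|}.
\]
It is invariant under conjugation. With $\rho=\sqrt{22\kappa}$ we have $\dist(\z_r,\bar\z_s)\le\rho$ for $r\ne s$. The path $\z_1,\bar\z_2,\z_3,\bar\z_1$ gives $\dist(\z_1,\bar\z_1)\le3\rho$, that is, $|\z_1\cdot\z_1|\ge1-9\rho^2/2$.

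Change the phase of $\z_1$ so that $\z_1\cdot\z_1\ge0$. Write $\z_1=\mathbf p+\mathrm i\mathbf q$ with $\mathbf p,\mathbf q$ real, and let $\x=\mathbf p/\|\mathbf p\|$. Then
\[
\|\z_1-\x\|^2=2-2\|\mathbf p\|\le2\|\mathbf q\|^2=1-\z_1\cdot\z_1\le9\rho^2/2.
\]
So $\dist(\z_1,\x)=\dist(\bar\z_1,\x)\le3\rho$, and $\dist(\z_r,\x)\le4\rho\le19\sqrt\kappa$ for all $r$.
\end{proof}

The next theorem turns $h_*$ into the logarithm of a spectral norm. The point is that $\varepsilon$ does not depend on the number of blocks.

\begin{theorem}\label{thm:tensor}
Let an encoding and a rational $\theta\in(0,1]$ be given. Let $d\ge12Bt$ and
\begin{equation}\label{eps}
\Lambda=64L^{12},\qquad\varepsilon=\frac1Q\Big(\frac{\theta}{6000B\Lambda}\Big)^2.
\end{equation}
There is a tensor $\cT\in\otimes^d\Q^n$ with the following properties.
\begin{enumerate}
\item For $\F=\R$ and for $\F=\C$,
\begin{equation}\label{est}
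\Big|\ln\|\cT\|_{\sigma,\F}-\varepsilon\mu+\frac{\varepsilon h_*}{\Lambda}\Big|\le\frac{\varepsilon\theta\mu}{\Lambda}.
\end{equation}
\item Suppose that the $\cG_i$ are given over a common denominator, and that all the given numbers have at most $\tau_0$ bits. Then $\cT$ can be computed in time $n^{O(d)}(\mu\tau_0)^{O(1)}$. Written over a common denominator, its entries have $(d\mu\tau_0)^{O(1)}$ bits.
\end{enumerate}
\end{theorem}

\begin{proof}
Tensoring with $\e_1$ does not change the spectral norm, so we may assume that $d=12Bt$. Name the arguments $\z_{b,r,j}\in\C^n$, where $b\in[t]$, $r\in[12]$ and $j\in[B]$. Put
\[
\cZ_{b,r}=\bigotimes_{j=1}^B\z_{b,r,j},\qquad
U_b=\prod_{j=1}^Bu(\z_{b,1,j},\dots,\z_{b,12,j}).
\]
Let $\cX\in\Pi^t$ and $\cX_b=\otimes_j\x_{b,j}$. By the value of a form \emph{at} $\cX$ we mean its value when $\z_{b,r,j}=\x_{b,j}$ for all $r$. Thus $U_b=1$ at $\cX$.

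Expand $h_e$ as a signed sum of at most $64$ monomials in the numbers $\cG_i\cdot\cX_{b(i)}$. A monomial has at most $12$ factors, and an even number of them in each block. In each block $b\in J(e)$, replace $\cX_b$ in these factors by distinct copies $\cZ_{b,r}$. Split the unused copies of that block into pairs, and multiply by $\cZ_{b,r}\cdot\cZ_{b,s}$ for each pair. The signed sum becomes a form $H_e$ which is multilinear in all the arguments of the blocks in $J(e)$. It equals $h_e(\cX)$ at $\cX$, and $\|H_e\|_\sigma\le\Lambda$. Let
\[
F_e=\prod_{b\in J(e)}U_b-\frac{H_e}{\Lambda}.
\]
Then $\|F_e\|_\sigma\le2$, and the value of $F_e$ at $\cX$ is $w_e(\cX)=1-h_e(\cX)/\Lambda\in[0,1]$.

Call a set $\cM$ of clauses, possibly empty, a \emph{matching} if the sets $J(e)$, $e\in\cM$, are pairwise disjoint. Let $J(\cM)$ be their union. Define the multilinear form
\begin{equation}\label{defT}
\cT=\sum_{\cM}\ \prod_{e\in\cM}(\varepsilon F_e)\prod_{b\notin J(\cM)}U_b.
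\end{equation}

\emph{1}. We first bound $\|\cT\|_{\sigma,\R}$ from below. Take $\cX$ which attains $h_*$, and write $w_e=w_e(\cX)$. For a set $S$ of clauses, let $Z(S)$ be the sum of $\prod_{e\in\cM}\varepsilon w_e$ over the matchings $\cM\subseteq S$. The value of $\cT$ at $\cX$ is $Z$ of the set of all clauses. Let $e\notin S$, and obtain $S'$ from $S$ by deleting the clauses that share a block with $e$. At most $3Q$ clauses are deleted, so
\[
Z(S\cup\{e\})=Z(S)+\varepsilon w_eZ(S'),\qquad Z(S)\le(1+\varepsilon)^{3Q}Z(S').
\]
Therefore
\[
\ln\frac{Z(S\cup\{e\})}{Z(S)}\ge\ln\big(1+\varepsilon w_e(1-3Q\varepsilon)\big)\ge\varepsilon w_e-4Q\varepsilon^2.
\]
Add the clauses one at a time. As $4Q\varepsilon\le\theta/\Lambda$, we get
\[
\ln\|\cT\|_{\sigma,\R}\ge\varepsilon\mu-\varepsilon h_*/\Lambda-\varepsilon\theta\mu/\Lambda.
\]

We now bound $\|\cT\|_{\sigma,\C}$ from above. Fix complex unit arguments, and let $f$ be the value of $\cT$ on them. Put $\kappa=16Q\varepsilon\le1/2$. Call a block good if $|U_b|\ge1-\kappa$, and bad otherwise. Let $v_b=1$ for good blocks and $v_b=1-\kappa$ for bad blocks. Then $|U_b|\le v_b$, and \eqref{defT} gives
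\[
|f|\le\prod_bv_b\ \prod_e\Big(1+\frac{\varepsilon|F_e|}{\prod_{b\in J(e)}v_b}\Big).
\]
Suppose that there are $m$ bad blocks. The first product is at most $\exp(-\kappa m)$. At most $Qm$ clauses meet a bad block, and each of them contributes a factor of at most $1+16\varepsilon$. By the choice of $\kappa$, the product of these two contributions is at most $1$. Call the remaining clauses good. We have shown that
\begin{equation}\label{goodsum}
|f|\le\exp\Big(\varepsilon\sum_{e\text{ good}}|F_e|\Big).
\end{equation}

In a good block every factor of $U_b$ has modulus at least $1-\kappa$. Lemma \ref{lem:u} gives real unit vectors $\x_{b,j}$ which are within $19\sqrt\kappa$ of all the $\z_{b,r,j}$, after a change of phases. This change does not affect $|F_e|$. In the bad blocks choose the real unit vectors $\x_{b,j}$ arbitrarily. We obtain a point $\cX\in\Pi^t$.

For a good clause, replace the arguments of $F_e$ by the $\x_{b,j}$ one at a time. There are at most $36B$ of them, and $\|F_e\|_\sigma\le2$. Hence
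\[
|F_e|\le w_e(\cX)+36B\cdot2\cdot19\sqrt\kappa=w_e(\cX)+5472B\sqrt{Q\varepsilon}\le w_e(\cX)+\theta/\Lambda.
\]
All $w_e(\cX)$ are nonnegative, and their sum is at most $\mu-h_*/\Lambda$. So \eqref{goodsum} yields
\[
\ln\|\cT\|_{\sigma,\C}\le\varepsilon\mu-\varepsilon h_*/\Lambda+\varepsilon\theta\mu/\Lambda.
\]
Since $\|\cT\|_{\sigma,\R}\le\|\cT\|_{\sigma,\C}$, this proves \eqref{est}.

\emph{2}. For $I\subseteq[t]$, let $\cT_I$ be the sum \eqref{defT} formed with the blocks in $I$ and the clauses satisfying $J(e)\subseteq I$. Then $\cT_\emptyset=1$, and for $b=\min I$,
\[
\cT_I=U_b\cT_{I\setminus\{b\}}+\varepsilon\sum_{e:\ b\in J(e)\subseteq I}F_e\cT_{I\setminus J(e)}.
\]
This recursion has $2^t$ steps, each on tensors with at most $n^d$ entries. The forms $U_b$ and $\varepsilon F_e$ have a common denominator $D$ of $O(B+\tau_0)$ bits, and $D^t$ is a denominator for $\cT$. By \emph{1}, the entries of $\cT$ have modulus at most $\exp(2\varepsilon\mu)$.
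\end{proof}

\section{Computation with high precision}\label{sec:exact}

We first show that a product state of $B$ qudits can store about $n$ permutations of $[B]$, in such a way that linear functionals read them exactly.

\begin{lemma}\label{lem:perm}
Let $B\ge2$ and $r=\lfloor\sqrt{n/2}\rfloor$. There are explicit tensors $\cP_{p,j,a}\in\otimes^B\Q^n$, for $p\in[r^2]$ and $j,a\in[B]$, with the following properties.
\begin{enumerate}
\item For any permutations $\pi_1,\dots,\pi_{r^2}$ of $[B]$ there is $\cX\in\Pi$ such that $\cP_{p,j,a}\cdot\cX$ is $1$ if $\pi_p(j)=a$, and is $0$ otherwise.
\item $\|\cP_{p,j,a}\|_\sigma\le(9r)^B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in[B]$ let $\x_a=(B^2-a^2,2aB)/(B^2+a^2)$. This is the unit vector in $\R^2$ with angle $2\arctan(a/B)\in(0,\pi/2]$. Let $\x_a^\perp$ be its rotation by a right angle, and put $k_a=\prod_{a'\ne a}\x_a^\perp\cdot\x_{a'}$. Regard $\R^{r^2}\otimes\R^2$ as a coordinate subspace of $\R^n$. Let $\cP_{p,j,a}$ be $r^B/k_a$ times the tensor product whose $j$th factor is $\e_p\otimes\x_a$, and whose other factors are $\e_p\otimes\x_a^\perp$.

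\emph{1}. Take
\[
\cX=\bigotimes_{j=1}^B\Big(\frac1r\sum_{p=1}^{r^2}\e_p\otimes\x_{\pi_p(j)}\Big).
\]
If $\pi_p(j)=a$, then $\cP_{p,j,a}\cdot\cX=k_a/k_a=1$. Otherwise $a=\pi_p(j')$ for some $j'\ne j$, and the factor $\x_a^\perp\cdot\x_a=0$ occurs.

\emph{2}. The angle between $\x_a$ and $\x_{a'}$ lies between $|a-a'|/B$ and $\pi/2$. Hence
\[
|k_a|\ge\Big(\frac2{\pi B}\Big)^{B-1}(a-1)!\,(B-a)!\ge\frac{(B-1)!}{(\pi B)^{B-1}}\ge9^{-B}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:exact}
Assume ETH. There are constants $c,C,d_0>0$ with the following property. On any regular family of pairs $(n,d)$ with $d\ge d_0$, no deterministic algorithm computes $\eta_\F$ on $\otimes^d\F^n$ with error $n^{-Cd}$ in time $d^{cnd}$.
\end{theorem}

\begin{proof}
For $d\ge48$ put $B=\lfloor d/12\rfloor$, $r=\lfloor\sqrt{n/2}\rfloor$ and $w=\lfloor\frac12\log_2B\rfloor$. Then $r^2Bw\ge c_1nd\ln d$ for an absolute constant $c_1>0$.

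Let a formula with a large number $\nu$ of variables be given. We may assume that its clauses are distinct, so $\mu=O(\nu^3)$. Find a pair in the family with $\nu\le c_1nd\ln d\le8\nu$. Add unused variables, and arrange all the variables in $r^2$ rows, each consisting of $B$ words of $w$ bits.

We enumerate all the possibilities for the multiset of the values of the words in each row. There are at most $(B+1)^{2^wr^2}=2^{O(nd)}$ of them. Fix one, and list the multiset of row $p$ as $m_{p,1},\dots,m_{p,B}\in\{0,1\}^w$. To the $k$th variable of the $j$th word of row $p$ assign the tensor
\[
\sum_{a=1}^B(m_{p,a})_k\,\cP_{p,j,a}.
\]
This is an encoding with $t=1$, $Q=\mu$ and $L=(18r)^B$.

Suppose that a satisfying assignment has the chosen multisets. Then its $j$th word in row $p$ is $m_{p,\pi_p(j)}$ for some permutations $\pi_p$, and Lemma \ref{lem:perm} gives $h_*=0$. If the formula is not satisfiable, then $h_*\ge1/64$ for every choice of the multisets, by Lemma \ref{lem:sound}.

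Apply Theorem \ref{thm:tensor} with $\theta=1/(256\mu)$. If the formula is satisfiable, then one of the resulting tensors has $\ln\|\cT\|_{\sigma,\F}\ge\varepsilon\mu-\varepsilon/(256\Lambda)$. Otherwise all of them have $\ln\|\cT\|_{\sigma,\F}\le\varepsilon\mu-3\varepsilon/(256\Lambda)$. By \eqref{eps}, the difference between these bounds is at least $2n^{-Cd}$ for an absolute constant $C$. So an algorithm as in the statement decides satisfiability in time
\[
2^{O(nd)}d^{cnd}\nu^{O(1)}\le\exp\Big(\frac{8\nu}{c_1}\Big(c+\frac{O(1)}{\ln d_0}\Big)\Big)\nu^{O(1)}.
\]
For small $c$ and large $d_0$ this contradicts ETH.
\end{proof}

Together with Lemma \ref{lem:upper}, this shows that the complexity of high precision is $d^{\Theta(nd)}$. For qubits it is $N^{\Theta(\log\log N)}$.

The lower bound passes to the dual problems by the usual argument, compare \cite{FL16}. The unit ball of the nuclear norm is the convex hull of the product states $\cZ$. The set of fully separable density matrices is the convex hull of the projections $\cZ\cZ^*$. The weak membership problem asks whether a rational point belongs to a given set, up to a rational tolerance which is part of the input.

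\begin{corol}
Assume ETH. There is $c>0$ such that weak membership cannot be decided in time $d^{cd}$ times a polynomial in the input length, either for the nuclear unit ball of $\otimes^d\F^2$ or for the fully separable states of $d$ qubits.
\end{corol}

\begin{proof}
Suppose that a convex body contains a given ball and is contained in another. Then weak optimization over it reduces to weak membership, in time polynomial in the dimension and in the bit lengths of the data \cite[\S4.3]{GLS88}.

Use the standard real coordinates for the nuclear ball. For a density matrix $\varrho$ use the coordinates $\operatorname{tr}(\varrho P)$, where $P\ne I$ is a tensor product of Pauli matrices. Each matrix $2^{-d}(I\pm P)$ is fully separable. Thus both bodies have dimension at most $4^d$, contain the coordinate vectors and their negatives, and lie in the cube with coordinates in $[-1,1]$. The maxima of the linear functionals $\Re(\cT\cdot\cZ)$ and $\cT^*\varrho\,\cT$ on them are $\|\cT\|_{\sigma,\F}$ and $\|\cT\|_\sigma^2$ respectively. The reduction costs a factor $2^{O(d)}$, and Theorem \ref{thm:exact} applies.
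\end{proof}

\section{Approximation of the geometric measure}\label{sec:approx}

To obtain a large gap from Theorem \ref{thm:tensor} we need an encoding in which $L$ is polynomial in $nB$. We use the following estimates for Gaussian tensors. Estimates of this kind are well known, see \cite{AS17,TS14,DM24}. We include a proof of the form that we need.

\begin{lemma}\label{lem:gauss}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let $n\ge2$ and $B\ge2^{12}$, and let $\Gamma\in\otimes^B\R^n$ have independent standard Gaussian entries. Then
\begin{enumerate}
\item $\Pr\big(\|\Gamma\|_{\sigma,\R}<\frac12c_0\sqrt{nB\ln B}\big)\le\exp(-c_0^2nB\ln B/8)$.
\item $\Pr(\|\Gamma\|_{\sigma,\C}>nB)\le\exp(-nB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1}. The ball of radius $1/2$ in $\R^{n-1}$ contains $q\ge(\sqrt B/2)^{n-1}$ points at mutual distances at least $B^{-1/2}$. Lift them to the unit sphere by $\y\mapsto(\y,\sqrt{1-\|\y\|^2})$. The inner products of distinct lifted points lie in $[\frac12,1-\frac1{2B}]$.

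Take a maximal set of $B$-tuples of these points in which any two tuples differ in at least $B/2$ places. It has at least
\[
\frac{q^B}{2^Bq^{B/2}}=(q/4)^{B/2}\ge B^{nB/16}
\]
elements. The corresponding product states have pairwise inner products at most $\exp(-1/4)$.

Sudakov's inequality says that for $m$ vectors at mutual distances at least $\rho$, the expected maximum of their inner products with a standard Gaussian vector is at least an absolute constant times $\rho\sqrt{\ln m}$. Hence $\E\|\Gamma\|_{\sigma,\R}\ge c_0\sqrt{nB\ln B}$. The spectral norm is a $1$-Lipschitz function of $\Gamma$. By Gaussian concentration, it falls below its mean by more than $a$ with probability at most $\exp(-a^2/2)$. Both inequalities can be found in \cite{AS17}.

\emph{2}. The unit sphere of $\C^n$ has a $1/(2B)$-net with at most $(5B)^{2n}$ points. The norm $\|\Gamma\|_\sigma$ is at most twice the maximum of $|\Gamma\cdot\cZ|$ over the products $\cZ$ of points of the net. The real and imaginary parts of $\Gamma\cdot\cZ$ have variance at most $1$, so $\Pr(|\Gamma\cdot\cZ|>a)\le4\exp(-a^2/4)$. The probability in question is therefore at most
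\[
4(5B)^{2nB}\exp(-n^2B^2/16)\le\exp(-nB).\qedhere
\]
\end{proof}

The next lemma says that any prescribed string of $\Omega(nB\ln B)$ bits can be stored approximately in a real product state. We write $\|\xi\|_{L^p}=(\E|\xi|^p)^{1/p}$.

\begin{lemma}\label{lem:store}
Let $0<\delta\le1/15$, and let $B$ be large in terms of $\delta$. Assume that
\begin{equation}\label{Mbound}
1\le M\le\tfrac14c_0^2\delta^2nB\ln B.
\end{equation}
Let $\Gamma_1,\dots,\Gamma_M\in\otimes^B\R^n$ be independent standard Gaussian tensors. Obtain $\cG_k$ by rounding the entries of $\delta\Gamma_k$ to the nearest multiple of $\delta n^{-B}$. Then for each $\mathbf a\in\{0,1\}^M$ there is $\cX\in\Pi$, depending measurably on $\Gamma_1,\dots,\Gamma_M$, such that
\[
\big\|(\cG_k\cdot\cX)^2-a_k\big\|_{L^6}\le15\delta,\qquad k\in[M].
\]
\end{lemma}

\begin{proof}
Write $\mathbf a=\|\mathbf a\|\mathbf v$ with a unit vector $\mathbf v\in\R^M$, and let $\Gamma=\sum_kv_k\Gamma_k$. Then $\Gamma$ is a standard Gaussian tensor. The tensor $\Gamma_k-v_k\Gamma$ is independent of $\Gamma$, and its entries are independent centered Gaussians of variance $1-v_k^2$.

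Let $A$ be the event $\|\Gamma\|_{\sigma,\R}\ge\sqrt M/\delta$. By \eqref{Mbound} and Lemma \ref{lem:gauss}, its complement has probability at most $\delta^{12}$ when $B$ is large. The set $\Pi$ is compact, connected and symmetric about $0$. Hence it contains a point with
\[
\Gamma\cdot\cX=\mathbf 1_A\,\|\mathbf a\|/\delta.
\]
Take the lexicographically first such point. It depends only on $\Gamma$. Therefore
\[
\delta\Gamma_k\cdot\cX=\mathbf 1_Aa_k+\delta\,(\Gamma_k-v_k\Gamma)\cdot\cX,
\]
where $(\Gamma_k-v_k\Gamma)\cdot\cX$ is a centered Gaussian variable of variance at most $1$. Its $L^{12}$ norm is less than $3$. Also $\|\cG_k-\delta\Gamma_k\|\le\delta$. So $\xi_k=\cG_k\cdot\cX-a_k$ satisfies
\[
\|\xi_k\|_{L^{12}}\le\delta+3\delta+\delta=5\delta.
\]
Finally, $(\cG_k\cdot\cX)^2-a_k=2a_k\xi_k+\xi_k^2$ has $L^6$ norm at most $10\delta+25\delta^2\le15\delta$.
\end{proof}

We can now prove our main result. It shows that the first algorithm of Lemma \ref{lem:upper} is optimal up to the constant in the exponent.

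\begin{theorem}\label{thm:main}
Assume Gap-ETH. There are constants $c,R_0>0$ with the following property. On any regular family of triples $(n,d,R)$ with
\[
\max(R_0,n^{100})\le R\le d,
\]
no randomized algorithm computes $\eta_\F$ on $\otimes^d\F^n$ with error $d/R$ in time $R^{cnd}$.
\end{theorem}

\begin{proof}
Let $s_0,\gamma,K$ be the constants of Gap-ETH. Put $\theta=\gamma/256$, and fix a rational $\delta\in(0,1/15]$ with $36000\delta^2\le\theta$. The positive constants $c_2,c_3$ below depend only on $\gamma$ and $K$. We assume throughout that $R_0$ is large.

For a triple in the family let
\[
B=\lfloor R^{1/100}\rfloor\ge n,\qquad t=\Big\lfloor\frac d{12B}\Big\rfloor\ge\frac d{24B}.
\]
Let $M$ be an integer between one half of the upper bound in \eqref{Mbound} and this bound. Then $M\le nB^2$ and $tM\ge c_2nd\ln R$.

Let a formula as in Gap-ETH be given, with $\nu$ large. Find a triple in the family such that
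\begin{equation}\label{choice}
\nu\le c_2nd\ln R\le8\nu.
\end{equation}
Distribute the variables among $t$ blocks, with at most $M$ variables in each. Sample $\cG_1,\dots,\cG_M$ as in Lemma \ref{lem:store}, and assign $\cG_k$ to the $k$th variable of every block. The sampling can be done with fair coins in time $n^{O(B)}$, up to total variation distance $0.01$.

By Lemma \ref{lem:gauss}, with probability at least $1-M\exp(-nB)\ge0.99$ we have
\[
\|\cG_k\|_\sigma\le\delta nB+\delta\le nB\qquad\text{for all }k.
\]
In this event we have an encoding with $L=nB$ and $Q=KM$.

Suppose first that every assignment violates at least $\gamma\mu$ clauses. Then $h_*\ge4\theta\mu$ by Lemma \ref{lem:sound}.

Suppose next that the formula is satisfiable, and fix a satisfying assignment. Apply Lemma \ref{lem:store} to its restriction to each block, padded with zeros. This gives a random point $\cX\in\Pi^t$. A true literal has $\|\ell\|_{L^6}\le15\delta$, and any literal has $\|\ell\|_{L^6}\le2$. Each clause contains a true literal. H\"older's inequality, which needs no independence, gives
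\[
\E\,h_e(\cX)\le(15\delta\cdot2\cdot2)^2=3600\delta^2\le\theta/10.
\]
By Markov's inequality, $h_*\le\theta\mu$ with probability at least $0.9$.

Let $\cT$ be the tensor of Theorem \ref{thm:tensor}, and put $g=\varepsilon\theta\mu/\Lambda$. Outside events of total probability at most $0.12$,
\begin{align*}
\ln\|\cT\|_{\sigma,\F}&\le\varepsilon\mu-3g&&\text{in the first case,}\\
\ln\|\cT\|_{\sigma,\F}&\ge\varepsilon\mu-2g&&\text{in the second case.}
\end{align*}
We estimate $g$. Every variable occurs in a clause, so $\mu\ge\nu/3\ge c_2d/24$ by \eqref{choice}. Furthermore $B^2Q\le K(nB)^4$ and $\Lambda^3=64^3(nB)^{36}$. Since $n\le B\le R^{1/100}$, we obtain
\[
g=\frac{\theta^3\mu}{6000^2B^2Q\Lambda^3}\ge\frac{c_3d}{(nB)^{40}}\ge\frac{c_3d}{R^{4/5}}\ge\frac{2d}R.
\]

An algorithm with error $d/R$ therefore separates the two cases. By taking the median of a bounded number of runs, we make the overall probability of success larger than $2/3$. The entries of $\cT$ have $\nu^{O(1)}$ bits. By \eqref{choice}, the total time is at most
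\[
\big(n^{O(d)}+R^{cnd}\big)\nu^{O(1)}\le\exp\Big(\frac{8\nu}{c_2}\Big(c+\frac{O(1)}{\ln R_0}\Big)\Big)\nu^{O(1)}.
\]
For small $c$ and large $R_0$ this is $O(2^{s_0\nu})$, contrary to Gap-ETH.
\end{proof}

\begin{corol}\label{cor:qubits}
Assume Gap-ETH, and consider $d$-qubit states given by their $N=2^d$ amplitudes.
\begin{enumerate}
\item For each fixed $\beta\in(0,1]$, the time needed for error $d^{1-\beta}$ is $N^{\Theta(\log\log N)}$.
\item For each large constant $R$, the time needed for error $d/R$ is $N^{\Theta(\log R)}$, with implied constants independent of $R$.
\item No polynomial-time algorithm has error $o(d)$. Equivalently, none approximates the spectral norm within a factor $N^{o(1)}$.
\end{enumerate}
\end{corol}

\begin{proof}
The upper bounds are in Lemma \ref{lem:upper}. For the lower bound in \emph{1}, apply Theorem \ref{thm:main} with $R=\lfloor d^{\beta'}\rfloor$, where $\beta'\in(0,\beta]$ is rational. For \emph{2}, apply it with constant $R$. An algorithm as in \emph{3} has error at most $d/R$ for every constant $R$ and all large $d$, with one and the same exponent. This contradicts \emph{2}.
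\end{proof}

\section{The case of symmetric tensors}\label{sec:sym}

For fixed $n$, the geometric measure on $\rS^d\F^n$ is polynomial-time computable \cite{FW16,FW20}. We now let $n$ grow with $d$. The following embedding is standard.

\begin{lemma}\label{lem:embed}
Let $\cT\in\otimes^k\F^m$, $n\ge km+1$ and $d=qk+r$, where $q\ge1$ and $r\ge0$. Let $\cS\in\rS^d\F^n$ correspond to the polynomial
\[
z_0^r\,\big(\cT\cdot(\z_1\otimes\cdots\otimes\z_k)\big)^q,
\]
where $z_0\in\F$ and $\z_1,\dots,\z_k\in\F^m$ are disjoint groups of coordinates. Then, with $0^0=1$,
\[
\|\cS\|_{\sigma,\F}^2=\frac{q^{qk}r^r}{d^d}\,\|\cT\|_{\sigma,\F}^{2q}.
\]
\end{lemma}

\begin{proof}
Use \eqref{banach}, and maximize first over the directions of the $\z_j$. It remains to maximize $a_0^r(a_1\cdots a_k)^q$ over nonnegative $a_j$ with sum $1$. The maximum is attained at $a_0=r/d$ and $a_1=\dots=a_k=q/d$.
\end{proof}

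If $d\le n$, then there are at most $4^n$ monomials of degree at most $d$ in $n$ variables. So $\cS$ and $\|\cS\|^2$ can be computed from $\cT$ in time $2^{O(n)}$. An error $\Delta$ in $\eta_\F(\cS)$ becomes an error $\Delta/q$ in $\eta_\F(\cT)$.

\begin{theorem}
Let $\alpha>0$ be rational, $d=\lceil n^\alpha\rceil$ and $N=\dim\rS^d\F^n$. Consider the computation of $\eta_\F$ on $\rS^d\F^n$.
\begin{enumerate}
\item If $\alpha>1$, then error $2^{-\omega}$ can be achieved in time polynomial in $N$ and $\omega$.
\item If $\alpha\le1$ and ETH holds, then for some $c_\alpha>0$ it cannot be achieved deterministically in time $d^{c_\alpha n}\omega^{O(1)}$. In particular, it cannot be achieved in time polynomial in $N$ and $\omega$.
\item If $\alpha=1$ and Gap-ETH holds, then for each fixed $\beta\in(0,1]$ no polynomial-time algorithm has error $d^{1-\beta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
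\emph{1}. We have $N\ge(d/n)^{n-1}\ge d^{(1-1/\alpha)(n-1)}$. So the time $d^{O(n)}$ in Lemma \ref{lem:upper} is polynomial in $N$.

\emph{2}. For large $n$ put $k=\lfloor d/3\rfloor$ and $m=\lfloor(n-1)/k\rfloor\ge2$. Then $(n-1)/2\le mk\le n-1$. Hence the pairs $(m,k)$ form a regular family, with $k\to\infty$ and $mk\ln k=\Theta(n\ln d)$. By Lemma \ref{lem:embed}, an algorithm as in the statement, run with $\omega=O(n)$, has error $m^{-Ck}$ on $\otimes^k\F^m$. Its time is $2^{O(n)}d^{c_\alpha n}$. For small $c_\alpha$ this contradicts Theorem \ref{thm:exact}. The last claim follows from $N\le4^n$.

\emph{3}. Apply Lemma \ref{lem:embed} with $m=2$, $n=d=3k$, $q=3$ and $r=0$. A polynomial-time algorithm would give error $k^{1-\beta}$ for $k$ qubits in time $2^{O(k)}$. This contradicts Corollary \ref{cor:qubits}.
\end{proof}

\section{The case of bounded $d$}\label{sec:open}

Theorem \ref{thm:exact} applies also when $d$ is a large constant and $n$ grows. Theorem \ref{thm:main} does not, since it requires $d\ge n^{100}$. We have not tried to reduce this exponent. Some power of $n$ is inherent in our proof, because a block contributes only $(nB)^{-O(1)}$ to the gap. In particular, we do not settle whether approximation of the spectral norm within a constant factor is NP-hard for tensors of fixed order. We also do not know whether Theorem \ref{thm:main} follows from ETH alone.

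\end{document}
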